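\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{questions}{Questions}
\newtheorem*{question}{Question}

\begin{document}

\title[Buchsbaum subvarieties of hypersurfaces]{On extending codimension two Buchsbaum subvarieties of hypersurfaces}
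\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\bbP^n$, $n\geq 4$, be a smooth hypersurface of degree
$d\geq 2$. Mohan Kumar, Rao and Ravindra proved that an arithmetically
Cohen-Macaulay codimension two subvariety of $X$ with split conormal
sequence is cut out by a codimension two subvariety of $\bbP^n$. We
prove this for all $t$-Buchsbaum subschemes when $nt\leq d$, and give
counterexamples on every $X$ when $nt>d$. If the splitting is replaced
by extension to a thickening of $X$ of sufficiently high fixed order,
the exact range becomes $t<d$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\bbP^n$, $n\geq4$, be a smooth complex hypersurface of
degree $d\geq2$ with equation $f=0$, and let $X_m$ be the thickening
$f^m=0$. Let $Y\subset X$ be a locally Cohen-Macaulay subscheme of pure
codimension two. Call $Y$ \emph{extendable} if $Y=X\cap Z$ as schemes,
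for some $Z\subset\bbP^n$ of pure codimension two without embedded
components. In that case $Y$ extends to every $X_m$, and the conormal
sequence
\begin{equation}\label{conormal}
0\to\Oh_Y(-d)\to I_{Y/\bbP}/I_{Y/\bbP}^2\to I_{Y/X}/I_{Y/X}^2\to0
\end{equation}
splits. This note is about the converses.

\begin{questions}\leavevmode
\begin{enumerate}
\item\label{q1} Does the splitting of \eqref{conormal} imply that $Y$
is extendable?
\item\label{q2} Is there an $m$, independent of $Y$, such that
extension to $X_m$ implies that $Y$ is extendable?
\end{enumerate}
\end{questions}

These questions come from Noether-Lefschetz theory. A smooth curve on a
smooth surface in $\bbP^3$ has split normal bundle sequence exactly
when it is cut out by another surface (\cite{GH1}, see also
\cite{EGPS}). Griffiths and Harris \cite{GH2} asked whether all curves
on a general threefold of degree at least $6$ in $\bbP^4$ are
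extendable, and Voisin \cite{Vo} found curves for which
\eqref{conormal} does not even split.

Mohan Kumar, Rao and Ravindra \cite{MRR} then proved that Question
\ref{q1} has a positive answer when $Y$ is arithmetically
Cohen-Macaulay (ACM). In that case both conditions say that an ACM
bundle attached to $Y$ is a sum of line bundles, which accounts for
Voisin's curves. Ravindra and Raychaudhury \cite{RR} have recently used
this criterion to prove extendability results on general
hypersurfaces. They note that without the ACM hypothesis the splitting
gives only an infinitesimal extension. We know of no earlier version of
the criterion beyond the ACM case, and of no earlier example in which
it fails.

Recall that $Y$ is \emph{$t$-Buchsbaum} if all forms of degree $t$
annihilate the modules $\bigoplus_\nu\HH^i(I_{Y/X}(\nu))$ for $1\leq
i\leq\dim Y$. Every $Y$ as above is $t$-Buchsbaum for some $t$, and
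$t=0$ is the ACM case. Our main result (Theorem \ref{main}) is that
\emph{on every $X$, Question \ref{q1} has a positive answer for the
class of $t$-Buchsbaum subschemes if and only if $nt\leq d$}. The
counterexamples are normal varieties, smooth for $n\leq6$. In
particular, every smooth threefold of degree at least $2$ in $\bbP^4$
contains a smooth curve which has split normal bundle sequence and is
not cut out by a surface.

In the last section we show that \emph{Question \ref{q2} has a positive
answer for this class if and only if $t<d$, and that $m=n+1$ then
suffices} (Theorem \ref{higher}). We also answer Question \ref{q1}
positively for arithmetically Buchsbaum subschemes when $d\geq4$,
whatever the value of $n$.

Two ideas from commutative algebra are used in the positive half of the
main result. One is the link between first order liftings and weak
liftings, due to Auslander, Ding and Solberg \cite{ADS}. The other is
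Maranda's principle that reduction modulo a sufficiently deep ideal
preserves indecomposability; see \cite[Chapter 6]{Yo}, and \cite{CHP}
for generalized Cohen-Macaulay modules. The work lies in proving a
version of this principle with the exact bound.

\section{Main results}
Put $S=\bbC[x_0,\dots,x_n]$, $\m=(x_0,\dots,x_n)$, $R=S/(f)$,
$I_Y=I_{Y/X}$ and $\HH^i_*(F)=\bigoplus_\nu\HH^i(F(\nu))$. A bar
denotes reduction modulo $f$. We omit twists where the grading plays no
role. A bundle $G$ on $\bbP^n$ is called $t$-Buchsbaum if
$\m^t\HH^i_*(G)=0$ for $0<i<n$.

A coherent sheaf $\sF$ on $X_m$ \emph{extends} $F=\sF/f\sF$ if the
natural maps $F(-jd)\to f^j\sF/f^{j+1}\sF$ are isomorphisms for $j<m$.
Locally this is flatness over $\bbC[f]/(f^m)$, so the following
standard facts hold when $\sF,\sG$ extend $F,G$.
\begin{itemize}
\item If $F$ is a bundle, so is $\sF$.
\item If $\sF\to\sG$ is surjective (resp.\ injective) modulo $f$, then
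it is surjective (resp.\ injective), and its kernel (resp.\ cokernel)
extends that of $F\to G$.
\item $\Ext^i_{X_m}(\sF,G)=\Ext^i_X(F,G)$. Hence every class in
$\Ext^i_X(F,G)$ lifts to $\Ext^i_{X_m}(\sF,\sG)$ if
$\Ext^{i+1}_X(F,G(-jd))=0$ for $0<j<m$.
\end{itemize}

We say that $Y$ \emph{extends to $X_m$} if there is a subscheme
$Y_m\subset X_m$ such that $\Oh_{Y_m}$ extends $\Oh_Y$. The ideal sheaf
of $Y_m$ in $X_m$ then extends $I_Y$. The sequence \eqref{conormal} is
split exact if and only if $Y$ extends to $X_2$. Indeed, both conditions
amount to a map $I_{Y/\bbP}\to\Oh_Y(-d)$ sending $f$ to $1$, whose
kernel is the ideal of $Y_2$ (see \cite[Lemma 1]{MRR}).

\begin{lemma}\label{sheaf}
Suppose that $I_Y\cong\sF/f\sF$ for a coherent sheaf $\sF$ on $\bbP^n$
on which $f$ is a nonzerodivisor. Then $Y$ is extendable.
\end{lemma}

\begin{proof}
The sheaf $\sF$ has projective dimension at most $1$ at the points of
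$X$, and is free of rank one at the points of $X\setminus Y$. If $T$ is
its torsion subsheaf, then $T/fT$ is a torsion subsheaf of $I_Y$, so
$T$ vanishes along $X$. We may therefore assume $\sF=I_{Z/\bbP}(c)$,
where $Z$ has codimension at least two. The induced map
$I_Y\to\Oh_X(c)$ is an isomorphism outside $Y$. So $c=0$, the map is a
scalar multiple of the inclusion, and $Z\cap X=Y$.

At the points of $Y$, the scheme $Z$ is Cohen-Macaulay of codimension
two. Divide $\Oh_Z$ by its largest subsheaf of finite length, which is
supported off $X$. Every remaining associated subvariety meets $X$, and
so has codimension two.
\end{proof}

\begin{lemma}\label{weak}
Suppose that $Y$ is $t$-Buchsbaum and extends to $X_2$. Then there are
a sum of line bundles $P_0$ on $\bbP^n$, an exact sequence $0\to
E\to\ol{P}_0\to I_Y\to0$, a $t$-Buchsbaum bundle $G$ on $\bbP^n$ and a
map $\psi:G\to P_0$ such that $\ol\psi$ is a split surjection of
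$\ol G$ onto $E$.
\end{lemma}

\begin{proof}
Let $\sI$ be the ideal sheaf of $Y_2$ in $X_2$. Choose $P_0\to\sI$
surjective on $\HH^0_*$. Then $\sE=\ker(P_0|_{X_2}\to\sI)$ extends
$E=\ker(\ol P_0\to I_Y)$, and $E$ is a bundle because $Y$ is locally
Cohen-Macaulay. Next choose a sum of line bundles $P_1$ on $\bbP^n$ and
a map $P_1\to\sE$ surjective on $\HH^0_*$. Define the bundle $G$ by
$$0\to G(-d)\to P_1\to E\to0.$$
Up to twists we have
\begin{align*}
\HH^1_*(E)&=\coker(\HH^0_*(\sI)\to\HH^0_*(I_Y))\subset\HH^1_*(I_Y),\\
\HH^1_*(G)&=\coker(\HH^0_*(\sE)\to\HH^0_*(E))\subset\HH^1_*(E).
\end{align*}
Also $\HH^i_*(E)=\HH^{i-1}_*(I_Y)$ for $2\leq i\leq n-2$, and
$\HH^i_*(G)=\HH^{i-1}_*(E)$ for $2\leq i\leq n-1$. Thus $G$ is
$t$-Buchsbaum.

The map $P_1\to\sE$ sends $G(-d)$ onto $f\sE=E(-d)$, which gives
$\rho:\ol G\to E$. Multiplication by $f$ sends $P_1$ into $G$ and
$G(-d)$ into $fG$. The induced map $E\to\ol G$ is a section of $\rho$.
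Finally, lift $P_1\to\sE\subset P_0|_{X_2}$ to a map $P_1\to P_0$. Its
restriction to $G(-d)$ has the form $f\psi$, and $\ol\psi=\rho$.
\end{proof}

\begin{lemma}\label{ann}
If $G$ is a $t$-Buchsbaum bundle on $\bbP^n$, then $\m^{(n-1)t}$
annihilates $\Ext^1_S(\HH^0_*(G),T)$ for every $S$-module $T$.
\end{lemma}

\begin{proof}
The module $M=\HH^0_*(G)$ has projective dimension at most $n-1$, and
$\Ext^q_S(M,S)$ is dual to $\HH^{n-q}_*(G)$ for $1\leq q\leq n-1$. The
spectral sequence
$\Tor^S_p(\Ext^q_S(M,S),T)\Rightarrow\Ext^{q-p}_S(M,T)$ gives
$\Ext^1_S(M,T)$ a filtration with $n-1$ quotients, each killed by
$\m^t$.
\end{proof}

\begin{prop}\label{indec}
Let $G$ be an indecomposable $t$-Buchsbaum bundle on $\bbP^n$, with
$t\geq1$ and $d\geq3t$. Suppose that $\m^{d-t}$ annihilates the functor
$\Ext^1_S(\HH^0_*(G),-)$. Then $\ol G$ is indecomposable.
\end{prop}

\begin{proof}
We may assume that $G$ is not a line bundle. Put $J=\m^t$, let $a_k$
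run through the monomials of degree $t$, and write
$$f=\sum_ka_kb_k,\qquad b_k=\sum_pb_{kp}a_p,$$
with $b_{kp}$ homogeneous of degree $d-2t$. Thus $b_{kp}\in J$ and
$b_k\in J^2$. We compute $\HH^j_*$ with the \v Cech complex of the
standard affine cover, with differential $\delta$. Let
$\partial:\HH^j_*(\ol G)\to\HH^{j+1}_*(G)$ be the connecting map, and
put $W^j=\HH^j_*(\ol G)/J\HH^j_*(\ol G)$.

\smallskip\emph{Step 1: a secondary operation.}
Let $y$ be a $j$-cocycle of $\ol G$, $j\geq1$, whose class is killed by
all the $b_k$. Choose cochains $w_k$ with $\delta w_k=b_ky$. Since
$f=0$ on $X$, the cochain $\sum a_kw_k$ is a cocycle. Set
$$\sigma[y]=\Big[\sum a_kw_k\Big]\in W^{j-1}.$$
Changing the $w_k$ changes the class of the sum by an element of
$J\HH^{j-1}_*(\ol G)$. If $y$ is changed by $\delta\eta$, we can change
$w_k$ by $b_k\eta$, which leaves the sum unchanged. So $\sigma$ is well
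defined. It is $S$-linear and commutes with all endomorphisms of
$\ol G$.

\smallskip\emph{Step 2: a vanishing property.}
Let $0\leq j\leq n-1$, and let $c$ be a $(j+1)$-cocycle of $G$ whose
class is killed by $J$. Choose $\gamma_p$ with $\delta\gamma_p=a_pc$,
and put $w_k=\sum_pb_{kp}\gamma_p$ and $y=\sum_ka_kw_k$. Then $\delta
w_k=b_kc$ and $\delta y=fc$. Hence $[\ol y]$ represents $\sigma[\ol c]$,
and $\partial[\ol y]=[c]$.

We claim that if $j\geq1$, then $\sigma[\ol y]$ is defined and is zero.
We have
$$b_lw_k-b_kw_l=\sum_{p,q}b_{lq}b_{kp}(a_q\gamma_p-a_p\gamma_q).$$
The right side is a combination of $j$-cocycles of $G$ with
coefficients in $J$, so it is a coboundary $\delta\zeta_{lk}$. We may
take $\zeta_{lk}$ alternating in $l,k$. Then
$b_ly=fw_l+\delta(\sum_ka_k\zeta_{lk})$, and therefore
$\sigma[\ol y]=[\sum_{l,k}a_la_k\ol\zeta_{lk}]=0$.

\smallskip\emph{Step 3: invariant submodules.}
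For $1\leq j\leq n-1$ put
$$\Sigma^{j-1}=\{\sigma(\ol c):c\in\HH^j_*(G)\}\subset W^{j-1}.$$
By Step 2, $\partial\sigma(\ol c)=c$. So $\partial$ induces an
isomorphism $\Sigma^{j-1}\cong\HH^j_*(G)$.

Let $v\in\End(\ol G)$ and $c\in\HH^j_*(G)$. The class $\partial(v\ol c)$
is killed by $J$. Applying Step 2 to it, we can write $v\ol c=[\ol
y]+\ol{c'}$ with $\sigma[\ol y]=0$ and $c'\in\HH^j_*(G)$. Then
$v\sigma(\ol c)=\sigma(v\ol c)=\sigma(\ol{c'})$. Thus $v$ preserves
$\Sigma^{j-1}$.

For $1\leq j\leq n-2$ the module $\HH^j_*(\ol G)$ is killed by $J^2$, so
$\sigma$ induces a map $W^j\to W^{j-1}$. Now $W^j$ is the sum of
$\Sigma^j$, on which $\sigma$ vanishes by Step 2, and of the image of
$\HH^j_*(G)$, on which $\sigma$ is injective. We obtain exact sequences
of $\End(\ol G)$-modules
\begin{equation}\label{sigma}
0\to\Sigma^j\to W^j\xrightarrow{\sigma}\Sigma^{j-1}\to0,\qquad1\leq j\leq n-2.
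\end{equation}

\smallskip\emph{Step 4: the action of $v$ on the $\Sigma^{j-1}$ comes
from $\End(G)$.}
Let $\beta:L\to G$ be a map from a sum of line bundles which is
surjective on $\HH^0_*$. By the hypothesis on $\Ext^1$, there are
$\alpha_k:G\to L(d-t)$ with $\beta\alpha_k=b_k$. Since $J$ kills
$\HH^1_*(G)$, the map $a_kv\ol\beta$ lifts to $v_k:L\to G(t)$. The sum
$\sum v_k\alpha_k$ restricts to $fv=0$ on $X$, so it equals $fu$ for
some $u\in\End(G)$.

Let $c$ be a $j$-cocycle of $G$, $1\leq j\leq n-1$. As $\HH^j_*(L)=0$,
we have $\alpha_kc=\delta\lambda_k$ for some $\lambda_k$. Then
$\delta(\beta\lambda_k)=b_kc$, so $\sigma[\ol c]$ is represented by
$\sum a_k\beta\lambda_k$ modulo $f$. Hence $v\sigma[\ol c]$ is
represented by $\sum v_k\lambda_k$ modulo $f$, and $\delta(\sum
v_k\lambda_k)=fuc$. Thus $\partial:\Sigma^{j-1}\cong\HH^j_*(G)$ carries
$v$ to $u$, for all these $j$ at once.

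\smallskip\emph{Step 5: conclusion.}
Let $v$ be idempotent. As $G$ is indecomposable, $u$ is nilpotent or
invertible. So $v$ is zero on all the $\Sigma^{j-1}$, or is the identity
on all of them. Replacing $v$ by $1-v$ if necessary, assume the first.
By \eqref{sigma}, $v$ is zero on $W^1,\dots,W^{n-2}$. Nakayama's lemma
now shows that the summand $V=\im v$ of $\ol G$ is an ACM bundle. We
must show that $V=0$.

There is a resolution $0\to F_1\to F_0\to V\to0$ by sums of line bundles
on $\bbP^n$. Pull it back along $G\to V$ to get $0\to F_1\to G^\sharp\to
G\to0$. Since $\Ext^1_X(V,\ol F_1)=0$, the inclusion $V\to\ol G$ lifts
to $\ol{G^\sharp}$. The resulting map $V\to\ol F_0$ splits $\ol F_0\to
V$, so $V$ is a sum of line bundles.

If $V\neq0$, there are therefore maps $p:\Oh_X(\nu)\to\ol G$ and
$q:\ol G\to\Oh_X(\nu)$ with $qp=1$. The ideal $J$ kills $\HH^1_*(G)$
and, by duality, $\HH^1_*(G^\vee)$. So $a_kp$ and $a_kq$ lift to maps
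$p_k$ and $q_k$ on $\bbP^n$. We have $q_lp_k=a_la_k$, because these
forms agree modulo $f$ and have degree $2t<d$. The maps $\sum b_kp_k$
and $\sum b_lq_l$ vanish on $X$; write them as $fp'$ and $fq'$. Then
$f^2q'p'=f^2$. Thus $\Oh_\bbP(\nu)$ is a summand of $G$, a
contradiction.
\end{proof}

\begin{cor}\label{positive}
If $Y$ is $t$-Buchsbaum, $nt\leq d$ and \eqref{conormal} splits, then
$Y$ is extendable.
\end{cor}

\begin{proof}
Take $\psi:G\to P_0$ as in Lemma \ref{weak}, and write $G=\bigoplus G_j$
with $G_j$ indecomposable. Each $\ol G_j$ is indecomposable: for
$t\geq1$ by Lemma \ref{ann} and Proposition \ref{indec}, and for $t=0$
by Horrocks' theorem. A finite decomposition into objects with local
endomorphism rings has the exchange property: every direct summand has
a complement which is a partial sum (see \cite[\S12]{AF}). So there is
a partial sum $G'$ of the $G_j$ with $\ol G=\ol{G'}\oplus\ker\ol\psi$.
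Then $\ol\psi$ maps $\ol{G'}$ isomorphically onto $E$, and Lemma
\ref{sheaf} applies to $P_0/\psi(G')$.
\end{proof}

We turn to the counterexamples. As in \cite{MRR}, they are degeneracy
loci of bundles.

\begin{lemma}\label{bertini}
Let $N$ be a bundle of rank $r\geq2$ on $X$ which extends to $X_m$. For
$\ell\gg0$, a general map from $L=\Oh_X(-\ell)^{r-1}$ to $N$ gives an
exact sequence
$$0\to L\to N\to I_Y(c)\to0,$$
where $Y$ is a normal, locally Cohen-Macaulay variety of codimension
two, smooth if $n\leq6$. The variety $Y$ extends to $X_m$, and
$\HH^i_*(I_Y(c))=\HH^i_*(N)$ for $1\leq i\leq n-3$. If $Y$ is
extendable, then $N$ extends to every thickening of $X$.
\end{lemma}

\begin{proof}
By Kleiman's Bertini theorem (\cite{Kl}, \cite{Ba}), the degeneracy
locus $Y$ is empty, or is locally Cohen-Macaulay of codimension two and
smooth outside codimension $4$ in $Y$. The exact sequence is its
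Hilbert-Burch resolution, and it gives the stated cohomology. If $Y$
were empty, $L$ would be a summand of $N$, which is impossible for
$\ell\gg0$. Since $c$ grows with $\ell$, we have
$\HH^1(I_Y)=\HH^1(N(-c))=0$. So $Y$ is connected and normal.

By Serre vanishing, $L\to N$ lifts to $X_m$. The Hilbert-Burch complex
of the lift is exact modulo $f$, so the maximal minors of the lift
define an extension of $Y$.

Finally, for all $j\geq1$ the group $\Ext^2_X(I_Y(c),L(-jd))$ embeds in
$\HH^2(N^\vee\otimes L(-jd))$, which vanishes since $\ell\gg0$ and $\dim
X\geq3$. Hence the displayed sequence lifts to any thickening to which
$Y$ extends.
\end{proof}

\begin{lemma}\label{obstruct}
Let $A,B$ be nonzero bundles on $\bbP^n$ such that, for all $j\geq1$,
\begin{equation}\label{rigid}
\Ext^1_X(\ol A,\ol A(-jd))=\Ext^1_X(\ol B,\ol B(-jd))=\Ext^2_X(\ol B,\ol A(-jd))=0.
\end{equation}
Suppose that $\xi\in\Ext^1_\bbP(A,B(-md))$ satisfies $f^m\xi=0$ and
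$f^{m-1}\xi\neq0$. Then there is a variety $Y$ as in Lemma
\ref{bertini} which extends to $X_m$, is not extendable, and has exact
sequences
$$\HH^i_*(\ol B)\to\HH^i_*(I_Y(c))\to\HH^{i+1}_*(\ol A),\qquad1\leq i\leq n-3.$$
\end{lemma}

\begin{proof}
As $f^m\xi=0$, the class $\xi$ is the coboundary of a map $\phi:A\to
B|_{X_m}$. The coboundary of $\ol\phi:A\to\ol B$ is $f^{m-1}\xi\neq0$,
so $\ol\phi$ does not lift to $\bbP^n$. Fix $m'$ with
$\Ext^1_\bbP(A,B(-m'd))=0$. Then $\ol\phi$ does not lift to $X_{m'}$
either.

For $e\gg0$, embed $A$ as a proper subbundle of a sum $F$ of copies of
$\Oh_\bbP(e)$. Together with $\ol\phi$ this defines an exact sequence of
bundles
$$0\to\ol A\to\ol B\oplus\ol F\to N\to0,$$
which extends to $X_m$. By \eqref{rigid}, Serre vanishing and duality,
$\Ext^1_X(\ol B\oplus\ol F,N(-jd))=0$ for $0<j<m'$.

Suppose that $\mathcal N$ extends $N$ to $X_{m'}$. Then the surjection
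onto $N$ lifts to $(B\oplus F)|_{X_{m'}}\to\mathcal N$, and the kernel
$\mathcal A$ of the lift extends $\ol A$. By \eqref{rigid}, the identity
of $\ol A$ lifts to $A|_{X_{m'}}\to\mathcal A$. Projecting to $B$ gives
a lift of $\ol\phi$ to $X_{m'}$, a contradiction. Now apply Lemma
\ref{bertini} to $N$.
\end{proof}

\begin{prop}\label{koszul}
Suppose that $d/n<t\leq d-2$. Then there is a $t$-Buchsbaum variety
$Y\subset X$ which extends to $X_{\lceil nt/d\rceil}$ and is not
extendable.
\end{prop}

\begin{proof}
Choose coordinates so that $f\equiv x_0^d$ modulo $(x_1,\dots,x_n)$.
Let $\Lambda$ be the exterior algebra over $S$ on $u_0,\dots,u_n$, where
$u_0$ has internal degree $t$ and the other $u_i$ have internal degree
$1$. Let $\iota_i$ be contraction with the dual of $u_i$. The Koszul
differential $\kappa=x_0^t\iota_0+\sum_{i\geq1}x_i\iota_i$ makes
$\Lambda$ a resolution of $Q=S/(x_0^t,x_1,\dots,x_n)$.

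We link $n$ copies of this resolution. Put $C=\bigoplus_{i=1}^n\Lambda
w_i$, where $\Lambda^qw_i$ has cohomological degree $i-q$ and $w_i$ has
internal degree $-i(t+1)$. With $w_0=0$, define
$$D(\lambda w_i)=(-1)^i\kappa(\lambda)w_i+\iota_0\iota_i(\lambda)w_{i-1}.$$
Since $\iota_0\iota_i$ commutes with $\kappa$ and $\iota_0^2=0$, we have
$D^2=0$. Filtering by $i$ shows that $\HH^i(C)=Q(i(t+1))$ for $1\leq
i\leq n$, and that there is no other cohomology. So the sheafification
of $C$ is exact. Its sheaves of cocycles $\sZ^a$ are bundles, and
\begin{equation}\label{cohZ}
\HH^p_*(\sZ^a)=\HH^{a+p}(C)\qquad(0<p<n).
\end{equation}
Let $\xi$ be the class of $0\to\sZ^0\to\tilde C^0\to\sZ^1\to0$, and let
$m$ be the least integer with $f^m\xi=0$. We will apply Lemma
\ref{obstruct} to $A=\sZ^1(-md)$ and $B=\sZ^0$.

\smallskip\emph{Step 1: $md\geq nt$, and in particular $m\geq2$.}
Multiplication by $f^m$ on $\sZ^1$ lifts to a map $s:\sZ^1\to\tilde
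C^0$. By \eqref{cohZ} and duality, $\HH^1_*((\sZ^a)^\vee)=0$ for
$a\geq2$. So $s$ extends to $\tilde C^1$. Then $f^m-Ds$ factors through
a map $\sZ^2\to\tilde C^1$, which extends to $s':\tilde C^2\to\tilde
C^1$. Thus $f^m=Ds+s'D$ on $C^1$, and $x_0^{md}$ annihilates
$\HH^1(C')$, where $C'=C/(x_1,\dots,x_n)C$.

Put $z_0=0$, $z_1=w_1$ and $z_i=u_2\cdots u_iw_i$. In $C'$ we have
$$Dz_i=0,\qquad D(u_0z_i)=\pm x_0^tz_i\pm z_{i-1}.$$
The $z_i$ and $u_0z_i$ do not occur in the differential of any other
basis monomial, so they span a direct summand of the complex $C'$. The
$\HH^1$ of this summand is $\bbC[x_0]/(x_0^{nt})$. Hence $md\geq nt$.

\smallskip\emph{Step 2: the vanishing \eqref{rigid}.}
Let $K^j=\ker(\tilde\Lambda^j\to\tilde\Lambda^{j-1})$ for $0\leq j\leq
n$. For $0<h<n$, the group $\HH^h(K^j(\mu))$ vanishes unless $h=j$ and
$\mu\geq0$. Fix $0<p<n$, suppose that $\Ext^p_\bbP(K^i,K^j(\mu))\neq0$,
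and put $q=p+i-j$. We claim that $\mu\geq-(t+1)q$.

If $p+i<n$, use $0\to
K^i\to\tilde\Lambda^i\to\dots\to\tilde\Lambda^0\to0$. Some
$\Ext^{p+r}_\bbP(\tilde\Lambda^{i-r},K^j(\mu))$ with $0\leq r\leq i$ is
nonzero. Then $p+r=j$ and $q=i-r\geq0$. Since $\Lambda^q$ is generated
in degrees at most $tq$, we get $\mu\geq-tq$.

If $p+i\geq n$, use
$0\to\tilde\Lambda^{n+1}\to\dots\to\tilde\Lambda^{i+1}\to K^i\to0$. Some
$\Ext^{p-r}_\bbP(\tilde\Lambda^{i+1+r},K^j(\mu))$ with $0\leq r\leq n-i$
is nonzero. If $r<p$, then $p-r=j$, $q=i+r\geq1$ and $\mu\geq-(q+t)$. If
$r=p$, then $q=n-j$ and $\HH^0(K^j(\mu+n+t))\neq0$. For $q\geq1$ this
gives $\mu\geq-(q+t)$, since $K^j\subset\tilde\Lambda^j$. For $q=0$ it
gives $\mu\geq0$, since $K^n=\Oh_\bbP(-n-t)$. The claim follows in all
cases.

The bundle $\sZ^a$ has a filtration with quotients $K^{i-a}(i(t+1))$.
The claim therefore gives
$$\Ext^p_\bbP(\sZ^a,\sZ^b(\nu))=0\quad\text{for }0<p<n,\ \ \nu<-(t+1)(p+b-a).$$
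For bundles $U,V$ on $\bbP^n$, the group $\Ext^p_X(\ol U,\ol V)$ vanishes
if $\Ext^p_\bbP(U,V)$ and $\Ext^{p+1}_\bbP(U,V(-d))$ do. Since $d>t+1$,
$m\geq2$ and $n\geq4$, we obtain \eqref{rigid}.

\smallskip\emph{Step 3: the resulting $Y$ is $t$-Buchsbaum.}
Let $1\leq i\leq n-3$. By Lemma \ref{obstruct} and \eqref{cohZ}, a twist
of $\HH^i_*(I_Y)$ has a filtration $0=M_{-1}\subset
M_0\subset\dots\subset M_3$ in which $M_r/M_{r-1}$ is a subquotient of
$Q(-e_r)$, where
$$(e_0,e_1,e_2,e_3)=\big(0,\ d-(t+1),\ md-2(t+1),\ (m+1)d-3(t+1)\big).$$
These numbers increase, so $M_r$ vanishes in degrees $\geq e_r+t$. A
homogeneous element of $M_r\setminus M_{r-1}$ has degree at least
$e_r$, and is therefore killed by $\m^t$.
\end{proof}

The proposition says nothing about quadrics, which need a different
example.

\begin{prop}\label{quadric}
If $d=2$, there is a $1$-Buchsbaum variety $Y\subset X$ which extends to
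$X_2$ and is not extendable.
\end{prop}

\begin{proof}
For an $R$-module $M$, write $b(M)=b$ if $\dim\Tor^R_j(M,\bbC)=b$ for
all $j\gg0$. If $M$ is the quotient of $S$ by $q$ independent linear
forms whose ideal contains $f$, then Tate's resolution \cite{Ta} gives
$b(M)=2^{q-1}$. In particular $b(\bbC)=2^n$.

Choose coordinates with $f\equiv x_0x_1$ modulo $(x_2,\dots,x_n)$. Let
$P_\bullet$ be a graded free resolution of $T=S/(x_0^2,x_2,\dots,x_n)$
over $S/(f^2)$. The sheaf $\tilde T$ extends the structure sheaf of a
point of $X$ to $X_2$. Hence for $r=2n+1$ the sheafification $N$ of
$\ker(\ol P_r\to\ol P_{r-1})$ is a bundle on $X$ which extends to $X_2$.

The module $T$ also has a periodic resolution $P'_\bullet$ over
$\bbC[x_0,x_1]/(x_0^2x_1^2)$, with differentials $x_0^2,x_1^2,x_0^2,\dots$.
Both resolutions are flat over $\bbC[f]/(f^2)$, so a comparison map
induces a quasi-isomorphism $\ol P_\bullet\to\ol{P'}_\bullet$. It follows
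that $\HH_j(\ol P_\bullet)=\bbC$ for $j\geq1$, and so
$\HH^i_*(N)=\HH_{r-i}(\ol P_\bullet)=\bbC$ for $1\leq i\leq n-2$. Lemma
\ref{bertini} now gives a $1$-Buchsbaum $Y$ which extends to $X_2$ and
has $\HH^1_*(I_Y)=\bbC$.

The terms of $\ol{P'}_\bullet$ are copies of
$R'=R/(x_2,\dots,x_n)$, which has finite projective dimension over
$R$. Truncating both complexes in degree $r-1$, we find
$$b\big(\coker(\ol P_r\to\ol P_{r-1})\big)=b(R'/x_0^2R')=b(x_0^2R')=2^{n-1},$$
because $x_0^2R'\cong S/(x_1,\dots,x_n)$. Hence
$b(\HH^0_*(I_Y))=b(\HH^0_*(N))=2^{n-1}$.

Suppose that $Y=X\cap Z$ is extendable. The module
$M=\HH^1_*(I_{Z/\bbP})$ has finite length, and $M/fM\subset\bbC$. So $\m
M\subset\m^2M$, and $M$ is $0$ or $\bbC$. In the exact sequence
$$0\to\HH^0_*(I_{Z/\bbP})\otimes_SR\to\HH^0_*(I_Y)\to M\to0$$
the first term has finite projective dimension over $R$. Thus
$b(\HH^0_*(I_Y))$ is $0$ or $2^n$, a contradiction.
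\end{proof}

We can now answer Question \ref{q1}.

\begin{thm}\label{main}
Let $X\subset\bbP^n$, $n\geq4$, be any smooth hypersurface of degree
$d\geq2$, and let $t\geq0$.
\begin{itemize}
\item If $nt\leq d$, a $t$-Buchsbaum subscheme of codimension two in $X$
is extendable if and only if its conormal sequence splits.
\item If $nt>d$, then $X$ contains a normal $t$-Buchsbaum variety of
codimension two, smooth if $n\leq6$, which has split conormal sequence
and is not extendable.
\end{itemize}
\end{thm}

\begin{proof}
The first part is Corollary \ref{positive}. For the second it is enough
to treat $t=\lfloor d/n\rfloor+1$. If $d\geq3$, then $t\leq d-2$ and
Proposition \ref{koszul} applies. If $d=2$, then $t=1$ and Proposition
\ref{quadric} applies.
\end{proof}

\section{Remarks}

\subsection{}
Higher thickenings detect extendability in a larger range, which can
again be determined exactly. This answers Question \ref{q2}.

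\begin{thm}\label{higher}
If $t<d$, every $t$-Buchsbaum subscheme $Y\subset X$ of codimension two
which extends to $X_{n+1}$ is extendable. On the other hand, for every
$m\geq2$ there is a normal $d$-Buchsbaum variety of codimension two in
$X$, smooth if $n\leq6$, which extends to $X_m$ and is not extendable.
\end{thm}

\begin{proof}
Let $t<d$ and let $\sI$ extend $I_Y$ to $X_{n+1}$. Put
$\sI_j=\sI/f^j\sI$, $\Gamma_j=\HH^0_*(\sI_j)$ and $M=\HH^1_*(I_Y)$. For
$j\leq n$ let $\theta_j:\Gamma_j\to M$ be the connecting map of $0\to
I_Y\to\sI_{j+1}\to\sI_j\to0$. Under the inclusion
$f^i:\Gamma_{j-i}\to\Gamma_j$, the map $\theta_j$ restricts to
$\theta_{j-i}$. Let $M'$ be the image of $\HH^1_*(\sI_2)\to M$. Comparison
with $0\to\sI_2\to\sI_{j+2}\to\sI_j\to0$ shows that
$\im\theta_j\subset M'$ for $j\leq n-1$.

We claim that $\im\theta_1=M'$. Let $v\in M'$ be killed by $\m^j$, where
$1\leq j\leq t$, and lift it to $\tilde v\in\HH^1_*(\sI_2)$. The map
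$\epsilon:M\to\HH^1_*(\sI_2)$ induced by $f$ has kernel $\im\theta_1$,
and $\m^j\tilde v\subset\epsilon(M)$. Hence
$$\epsilon(v)=f\tilde v\in\epsilon(\m^{d-j}M).$$
So $v$ is congruent modulo $\im\theta_1$ to an element of
$M'\cap\m^{d-j}M$. This element is killed by $\m^{j-1}$, because $t\leq
d-1$. The claim follows by induction on $j$.

Put $L_j=\ker\theta_j$. By the claim, for $2\leq j\leq n-1$ any element
of $\Gamma_j$ can be moved into $L_j$ by adding an element of
$f^{j-1}\Gamma_1$. So $L_j\to L_{j-1}$ is surjective, and the sequences
$0\to L_{j-i}\xrightarrow{f^i}L_j\to L_i\to0$ are exact. Thus $L_{n-1}$
is flat over $\bbC[f]/(f^{n-1})$, with reduction $L_1$. Since
$\Gamma_1/L_1\subset M$, the sheafification of $L_1$ is $I_Y$.

The minimal free resolution of $L_{n-1}$ over $S/(f^{n-1})$ reduces to
that of $L_1$ over $R$. A high syzygy of $L_1$ therefore gives an ACM
bundle which extends to $X_2$. Such a bundle is a sum of line bundles by
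\cite[Proposition 2]{MRR}. So the resolution is finite, and has length
at most $n-1$ since $L_1$ has positive depth. Dualize it and lift its
matrices to $S$. This gives maps of graded free $S$-modules
$$P^0\xrightarrow{D^0}P^1\to\dots\xrightarrow{D^{n-2}}P^{n-1}\xrightarrow{D^{n-1}}0$$
whose consecutive composites are divisible by $f^{n-1}$. By local
duality, $\HH^i(\ol P)$ is dual to $\HH^{n-i-1}_*(I_Y)$ for $2\leq i\leq
n-2$, and to $\Gamma_1/L_1$ for $i=n-1$. All these modules are killed by
$\m^t$.

We now correct the maps, for $i=n-1,\dots,2$ in turn. Suppose that
$P^{i-1}\to P^i\to\cdots$ is already a complex, and that all composites
are divisible by $f^i$. Let $H=\ker D^i/\im D^{i-1}$. Then $H/fH$ embeds
in $\HH^i(\ol P)$, so $\m^tH\subset fH\subset\m^{t+1}H$. By Nakayama's
lemma, $fH=0$. Write $D^{i-1}D^{i-2}=f^ig$. Then $D^ig=0$, so
$fg=D^{i-1}h$ for some $h$. Replacing $D^{i-2}$ by $D^{i-2}-f^{i-1}h$
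gives the same hypotheses with $i-1$ in place of $i$.

None of these corrections changes $\ol P$. Dualizing back, we get a
complex of free $S$-modules which reduces to a resolution of $L_1$. Its
$\HH_0$ has no $f$-torsion and reduces to $L_1$. By Lemma \ref{sheaf},
$Y$ is extendable.

\smallskip
For the second assertion, put $r=(m-1)d+1$. Let $T$ be the graded dual
of $S/\m^r$, placed in degrees $0,\dots,r-1$. Multiplication by $f$ is
injective on $S$, so $T/fT$ lives in degrees $0,\dots,d-1$, and there is
$\xi\in T_0$ with $f^{m-1}\xi\neq0$. Clearly $f^m\xi=0$. The last map in
the minimal resolution of $S/\m^r$ is linear, so $T$ has a linear
presentation. Sheafify it to get
$$0\to B\to\Oh_\bbP(-1)^b\to\Oh_\bbP^a\to0.$$
Then $\HH^1_*(B)=T$, $\HH^1_*(\ol B)=T/fT$, and $\HH^i_*(\ol B)=0$ for
$2\leq i\leq n-2$. Put $A=\Oh_\bbP(-md)$.

The first group in \eqref{rigid} is zero. The second is zero because
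$\HH^1(\ol B(1-jd))=\HH^2(\ol B(-jd))=0$. The third is dual to
$\HH^{n-3}(\ol B((m+j+1)d-n-1))$. This vanishes for $n\geq5$, and also
for $n=4$, where the twist is at least $4d-5\geq d$. Lemma
\ref{obstruct} now gives $Y$. Its only deficiency module is a quotient
of $T/fT$, so it is $d$-Buchsbaum.
\end{proof}

\subsection{}
A subscheme is \emph{arithmetically Buchsbaum} if its homogeneous
coordinate ring $S_Y$ is a Buchsbaum ring at $\m$. This implies
$1$-Buchsbaum, and is equivalent to it for curves \cite{SV}. Under this
stronger hypothesis the bound $d\geq n$ of Theorem \ref{main} can be
made independent of $n$.

\begin{cor}
If $d\geq4$, an arithmetically Buchsbaum subscheme $Y\subset X$ of
codimension two is extendable if and only if \eqref{conormal} splits.
\end{cor}

\begin{proof}
By Schenzel's criterion \cite{Sc}, the truncation
$\tau_{\geq4}\RHom_S(S_Y,S)$, localized at $\m$, is isomorphic in the
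derived category to a complex of $S/\m$-vector spaces. Since
$$\Ext^4_S(S_Y,T)=\HH^4\big(\tau_{\geq4}\RHom_S(S_Y,S)\otimes^{\mathbf L}_ST\big),$$
the ideal $\m$ kills $\Ext^4_S(S_Y,-)=\Ext^3_S(\HH^0_*(I_Y),-)$.

Suppose that \eqref{conormal} splits, and use the notation of the proof
of Lemma \ref{weak}. Let $I'\subset\HH^0_*(I_Y)$ and
$E'\subset\HH^0_*(E)$ be the images of $\HH^0_*(P_0)$ and
$\HH^0_*(P_1)$. Both inclusions have cokernel killed by $\m$. So $\m^2$
kills $\Ext^3_S(I',-)=\Ext^2_S(\HH^0_*(E),-)$, and $\m^3$ kills
$\Ext^2_S(E',-)=\Ext^1_S(\HH^0_*(G),-)$. Proposition \ref{indec}
therefore applies with $t=1$ to the indecomposable summands of $G$, and
we conclude as in Corollary \ref{positive}.
\end{proof}

Theorem \ref{main} shows that this fails for $d=2$ and $d=3$ when $n=4$.

\subsection{}
One point is left open. For $0<t<d$, let $m(t)$ be the least $m$ such
that extension to $X_m$ implies extendability for all $t$-Buchsbaum
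subschemes of codimension two in $X$. We have shown that $m(t)=2$
exactly when $nt\leq d$, that $m(t)\leq n+1$ always, and that $m(t)\geq
1+\lceil nt/d\rceil$ when $d/n<t\leq d-2$. In particular the order $n+1$
in Theorem \ref{higher} is optimal when $(n-1)d/n<t\leq d-2$. We have
not determined the remaining values.

\begin{question}
Is $m(t)=1+\lceil nt/d\rceil$ for all $0<t<d$?
\end{question}

\end{document}
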